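\documentclass[a4paper,envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\spnewtheorem*{assumption}{Assumption}{\itshape}{\rmfamily}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\call}{\rightsquigarrow}
\newcommand{\parname}[1]{\paragraph{#1.}}

\title{A Short Proof that Coverability is Decidable for
  Pushdown Vector Addition Systems in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Can a recursive program with one nonnegative counter terminate with
  its counter at or above a given value?
  This is the coverability problem for one-dimensional pushdown vector
  addition systems, which Leroux, Sutre and Totzke proved decidable in
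  2015.
  We give a short proof of their theorem, by showing that every negative
  instance has an inductive invariant definable in Presburger arithmetic.
  Apart from textbook facts on grammars, the proof needs only Parikh's
  theorem and the decidability of Presburger arithmetic.
\end{abstract}

\section{Introduction}

A pushdown stack models recursion, and a vector addition system (VAS)
models counters that must stay nonnegative.
Pushdown VAS have both resources.
The sequences of counter updates permitted by the stack form a
context-free language, so such a system can also be presented as a grammar
whose terminals are counter updates.
This is called a grammar-controlled vector addition system (GVAS).

One counter is already enough for complicated behavior: the largest output
of a nonterminal may be an Ackermann function of its input.
Leroux, Sutre and Totzke~\cite{LST15} nevertheless showed that coverability
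is decidable in dimension one.
They bound the size of optimal annotated parse trees after truncation, and
then show how to verify the leaves of these trees.
The verification combines an algorithm for nonterminals of finite
displacement, three grammar transformations, and the semilinearity of
reachability in two-dimensional VAS with states~\cite{LS04}.

\parname{Contributions}
We prove the same theorem without any of these constructions.
Our algorithm searches in parallel for a covering run and for a Presburger
inductive invariant that rules out such a run.
To see that it terminates, consider a negative instance and the
\emph{summary} of each nonterminal, which maps an input to the largest
possible output.
A nonterminal that is called on finitely many inputs is described by a
finite table.
For the other nonterminals we make two observations.
\begin{enumerate}
\item
  If a nonterminal is called on infinitely many inputs, then its summary
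  grows at most linearly.
  This follows by counting the vertices of a shortest chain of calls.
\item
  A summary that grows at most linearly is Presburger-definable.
  This follows from Parikh's theorem.
\end{enumerate}
So the summaries, restricted to the inputs on which they are called, form
the required invariant.
The main saving is that this invariant only has to \emph{exist}.
We never compute a summary or a growth rate, and we may use finitely many
unknown values of the summaries as constants.
These constants let us replace the second counter of~\cite{LST15} by an
unconstrained sum of weights, which is why Parikh's theorem suffices.

\parname{Related work}
The closest work is~\cite{LST15}.
From it we take the model, summaries and displacements with their basic
properties, and the idea of separating linear from superlinear growth.
Our Lemma~\ref{lem:tame} is a variant of its criterion for an infinite
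growth ratio, Theorem~\ref{thm:tame} is a non-effective form of its
analysis of finite ratios, and Lemma~\ref{lem:unbounded} replaces its
pumping lemma for infinite ratios.
We prove all these statements from scratch.

Enumerating Presburger inductive invariants is Leroux's approach to VAS
reachability~\cite{Ler10}, recently extended to branching VAS by
Bizi\`ere, Leroux and Sutre~\cite{BLS26}.
Our shortest-path argument is a one-dimensional version of
Rackoff's~\cite{Rac78}.
Lemma~\ref{lem:counter} is a known consequence of Parikh's theorem;
see~\cite{HIKS02} for more general results.

Reachability has since been shown decidable by Bizi\`ere and
Czerwi\'nski~\cite{BC25} in dimension one, and by Guttenberg, Keskin and
Meyer~\cite{GKM25} in all dimensions.
Both results imply the theorem proved here, but their proofs are much
longer and involve reachability techniques for VAS of arbitrary dimension.
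One-dimensional coverability remains useful in its own right, for instance
as a subroutine in the work of Xue and Fu~\cite{XF26} on thin GVAS.

\parname{Outline}
Section~\ref{sec:prelim} lists the classical results that we use, and
Section~\ref{sec:model} presents the model and the theorem.
Section~\ref{sec:certificates} defines the invariant and proves the first
observation.
Section~\ref{sec:tame} proves the second one and concludes.
Two routine verifications are given in the appendix.

\section{Preliminaries}
\label{sec:prelim}

We write $\Nbar = \N \cup \{-\infty,+\infty\}$ and put
$\sup\emptyset = -\infty$.
A property holds \emph{for large $n$} if it holds for all but finitely many
$n \in \N$.

\parname{Context-free Grammars}
A grammar $G = (V,A,R)$ has finite sets $V$ of nonterminals, $A$ of
terminals, and $R$ of rules $X \to \alpha$ with $X \in V$ and
$\alpha \in (V \cup A)^*$.
We write $u \der v$ when $u$ rewrites to $v$ in zero or more steps, and
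$L(w) = \{z \in A^* \mid w \der z\}$.
A nonterminal $Y$ is \emph{derivable} from $X$ if $X \der uYv$ for some
words $u,v$.
In particular, $X$ is derivable from itself.
We use Chomsky normal form and the equivalence between grammars and
pushdown automata~\cite{HU79}.

\parname{Presburger Arithmetic}
A subset of $\Z^k$ is \emph{definable} if it is defined by a first-order
formula over $(\Z,+,\leq)$.
The truth of sentences of this logic is decidable~\cite{Pre29}.
Parikh's theorem~\cite{Par66} states that, for every context-free language
over $k$ letters, the vectors in $\N^k$ that count the letters of its words
form a semilinear set, that is, a finite union of sets
$\mathbf{b} + \N\mathbf{p}_1 + \dots + \N\mathbf{p}_r$.
Such a set is clearly definable.
We call a function $f$ with values in $\Nbar$ \emph{definable} when the set
$\{(n,m) \in \N^2 \mid m \leq f(n)\}$ is.

\section{Grammar-Controlled Vector Addition Systems}
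\label{sec:model}

\begin{definition}[GVAS]
  A \emph{one-dimensional GVAS}, or simply \emph{GVAS}, is a grammar
  $G = (V,A,R)$ whose terminals are integers.
\end{definition}

For $z = a_1 \cdots a_k \in A^*$, let $\sum z = a_1 + \dots + a_k$.
Given $c,d \in \N$, we write $c \step{z} d$ if $d = c + \sum z$ and
$c + a_1 + \dots + a_i \geq 0$ for all $i \leq k$.
For $w \in (V \cup A)^*$, we write $c \step{w} d$, and speak of a
\emph{run}, if $c \step{z} d$ for some $z \in L(w)$.
The following theorem, which is the main result of~\cite{LST15}, says that
the \emph{coverability problem} is decidable.

\begin{theorem}
  \label{thm:main}
  There is an algorithm that, given a GVAS, a nonterminal $S$ and numbers
  $c,d \in \N$, decides whether $c \step{S} d'$ for some $d' \geq d$.
\end{theorem}

Replacing empty right-hand sides by the terminal $0$ does not change the
relations $\step{X}$.
We may then delete the nonterminals with an empty language (answering
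``no'' if $S$ is among them) and pass to Chomsky normal form.

\begin{assumption}
  Every rule has the form $X \to a$ with $a \in A$, or $X \to YZ$ with
  $Y,Z \in V$.
  Moreover, $L(X) \neq \emptyset$ for all $X \in V$.
\end{assumption}

As in~\cite{LST15}, a word $w \in (V \cup A)^*$ has a \emph{displacement}
$\Delta_w \in \Z \cup \{+\infty\}$ and a \emph{summary}
$\sigma_w : \Nbar \to \Nbar$, given by
\[
  \Delta_w = \sup\{\textstyle\sum z \mid z \in L(w)\},
  \qquad
  \sigma_w(n) = \sup\{m \mid \exists k \leq n : k \step{w} m\}.
\]
A run can be shifted up by any natural number, so the coverability problem
asks whether $\sigma_S(c) \geq d$.
We call a nonterminal $X$ \emph{tame} if there is $\lambda \in \N$ such
that $\sigma_X(n) \leq \lambda n$ for large $n$.

\begin{example}
  Consider the following rules, left unnormalized for readability:
  \[
    M \to (-1)\,M\,2 \mid 0, \qquad
    E \to (-1)\,E\,M \mid 1, \qquad
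    S \to 1\,S\,(-2) \mid M.
  \]
  We have $\sigma_M(n) = 2n$ and
  $\sigma_E(n) = \max_{k \leq n} 2^k(n-k+1) = 2^n$.
  So $E$ is not tame, and its summary is not definable.
  We also have $\sigma_S(n) = \sup_k \,(\sigma_M(n+k) - 2k) = 2n$.
  The value $\sigma_S(0) = 0$ depends on the bound $\sigma_M(k) \leq 2k$
  for \emph{every} $k$, so an invariant cannot simply ignore large inputs.
  \qed
\end{example}

The next lemma collects direct consequences of the definitions
(see Appendix~\ref{app:model}).
We use its first two items without further mention, and we fix a constant
$K$ as in the last one.

\begin{lemma}
  \label{lem:basic}
  Let $u,v,w \in (V \cup A)^*$.
  \begin{enumerate}
  \item
    $\sigma_w$ is nondecreasing, and
    $\sigma_w(n+e) \geq \sigma_w(n) + e$ for all $n,e \in \N$.
  \item
    $\sigma_{uv} = \sigma_v \circ \sigma_u$ and
    $\Delta_{uv} = \Delta_u + \Delta_v$.
    If $u \der v$ then $\sigma_u \geq \sigma_v$.
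  \item
    $\sigma_w(n) \leq n + \Delta_w$ for all $n \in \N$.
    For every integer $a \leq \Delta_w$, we have
    $\sigma_w(n) \geq n + a$ for large $n$.
  \item
    There is $K \in \N$ such that $\sigma_X(n+K) \geq n$ for all
    $X \in V$ and $n \in \N$.
  \end{enumerate}
\end{lemma}

\section{Certificates of Non-Coverability}
\label{sec:certificates}

A negative answer will be certified by over-approximating the relations
$\step{X}$.

\begin{definition}[Certificates]
  \label{def:certificate}
  A family $(I_X)_{X \in V}$ of subsets of $\N^2$ is an \emph{invariant}
  for $(S,c,d)$ if
  \begin{enumerate}
  \item
    for every rule $X \to a$, the set $I_X$ contains all pairs $(n,n+a)$
    in $\N^2$;
  \item
    for every rule $X \to YZ$, if $(n,k) \in I_Y$ and $(k,m) \in I_Z$
    then $(n,m) \in I_X$;
  \item
    $I_S$ contains no pair $(c,m)$ with $m \geq d$.
  \end{enumerate}
  It is a \emph{certificate} if, in addition, every $I_X$ is definable.
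\end{definition}

By induction on derivations, the first two conditions ensure that
$n \step{X} m$ implies $(n,m) \in I_X$.
Hence an invariant can exist only if $\sigma_S(c) < d$.
For the rest of this section we assume that $\sigma_S(c) < d$, and we work
towards a certificate.

The \emph{call graph} has vertex set $V \times \N$.
For every rule $X \to YZ$ and every $n \in \N$, it has the edges
\[
  (X,n) \call (Y,m) \quad \text{for } m \leq n,
  \qquad
  (X,n) \call (Z,m) \quad \text{for } m \leq \sigma_Y(n).
\]
The vertices $(S,n)$ with $n \leq c$ are \emph{initial}.
Let $D_X$ be the set of all $n$ such that $(X,n)$ is reachable from an
initial vertex.
This set is downward closed, so it is either finite or equal to $\N$.
We put
\begin{equation}
  \label{eq:invariant}
  I_X = \{(n,m) \in \N^2 \mid n \notin D_X \text{ or } m \leq \sigma_X(n)\}.
\end{equation}

\begin{lemma}
  \label{lem:invariant}
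  The family defined by \eqref{eq:invariant} is an invariant for $(S,c,d)$.
\end{lemma}
\begin{proof}
  The first condition holds because $n \step{X} n+a$, and the third because
  $c \in D_S$ and $\sigma_S(c) < d$.
  For the second, let $X \to YZ$ be a rule, $(n,k) \in I_Y$ and
  $(k,m) \in I_Z$.
  We may assume that $n \in D_X$.
  Then $n \in D_Y$, so $k \leq \sigma_Y(n)$.
  This gives $k \in D_Z$, so
  $m \leq \sigma_Z(k) \leq \sigma_Z(\sigma_Y(n)) \leq \sigma_X(n)$.
  \qed
\end{proof}

When $D_X$ is finite, $I_X$ is definable: a formula can list the finitely
many values of $\sigma_X$ on $D_X$.
In the other case we obtain a linear bound.
Indeed, each input is reached by a chain of calls of linear length, and
completing each pending call costs at most $K$.

\begin{lemma}
  \label{lem:unbounded}
  If $D_X = \N$ then $X$ is tame.
\end{lemma}
\begin{proof}
  The call graph has the following two properties.
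  \begin{enumerate}
  \item[(a)]
    \emph{If $(P,p) \call (Q,q)$ and $\sigma_P(p) < e$ with $e \in \N$,
    then $\sigma_Q(q) < e + K$.}
    For an edge to the right symbol of a rule, we even have
    $\sigma_Q(q) \leq \sigma_P(p)$.
    For an edge to the left symbol of $P \to QZ$, the inequality
    $\sigma_Q(q) \geq e+K$ would give
    $\sigma_P(p) \geq \sigma_Z(e+K) \geq e$.
  \item[(b)]
    \emph{If $Q$ occurs in the right-hand side of a rule for $P$ and
    $p \geq q + K$, then $(P,p) \call (Q,q)$.}
    This holds because $q \leq p$ and $q \leq \sigma_Y(p)$ for all
    $Y \in V$.
  \end{enumerate}
  Let $n \in \N$ and $B = n + K|V|$.
  Take a shortest path
  $(X_0,n_0) \call \cdots \call (X_\ell,n_\ell)$
  from an initial vertex to $(X,n)$.
  We claim that $n_i < B$ for all $i < \ell - |V|$.
  By removing repetitions from $X_{i+1},\dots,X_\ell$, we can go from $X_i$
  to $X$ in $r$ steps, with $1 \leq r \leq |V|$, so that each nonterminal
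  occurs in a rule for the previous one.
  If $n_i \geq B$, then (b) turns these steps into a path from $(X_i,n_i)$
  to $(X,n)$ through the values $n+(r-1)K, \dots, n+K, n$.
  As $i + r < \ell$, this contradicts minimality.

  The vertices of a shortest path are distinct, so the claim gives
  $\ell - |V| \leq |V| B$.
  Starting from $\sigma_S(n_0) < d$ and applying (a) to each edge, we get
  \[
    \sigma_X(n) \;<\; d + K\ell \;\leq\; d + K|V|\,(n + K|V| + 1).
  \]
  This holds for every $n$, so $X$ is tame.
  \qed
\end{proof}

When $D_X = \N$, the set $I_X$ is definable exactly when $\sigma_X$ is.
It therefore remains to study the summaries of tame nonterminals.

\section{Semilinearity of Tame Summaries}
\label{sec:tame}

This section is devoted to the following statement, which makes no claim
of effectiveness.

\begin{theorem}
  \label{thm:tame}
  The summary of every tame nonterminal is definable.
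\end{theorem}

We start with an inequality.
Suppose that $X \der uYv$, and let $a \leq \Delta_u$ and $b \leq \Delta_v$
be integers.
We have $\sigma_X \geq \sigma_v \circ \sigma_Y \circ \sigma_u$, and
$\sigma_Y(n) \geq n - K$ for $n \geq K$.
Applying Lemma~\ref{lem:basic}(3) to $u$ and to $v$ thus yields
\begin{equation}
  \label{eq:shift}
  \sigma_X(n) \;\geq\; \sigma_Y(n+a) + b \qquad \text{for large } n.
\end{equation}

\begin{lemma}
  \label{lem:tame}
  Let $X$ be tame and $X \der uYv$.
  Then $Y$ is tame.
  Moreover, if $Y = X$ then $\Delta_u$ and $\Delta_v$ are finite.
\end{lemma}
\begin{proof}
  Let $\lambda \in \N$ be such that $\sigma_X(n) \leq \lambda n$ for large
  $n$.
  For any fixed $a,b$ as above, \eqref{eq:shift} gives
  $\sigma_Y(n) \leq \lambda(n-a) - b$ for large $n$, so $Y$ is tame.

  Now let $Y = X$, and note that $\sigma_X(n) \in \N$ for large $n$.
  If $\Delta_u = +\infty$, fix an integer $b \leq \Delta_v$ and take
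  $a = |b|+1$.
  Then \eqref{eq:shift} gives
  $\sigma_X(n) \geq \sigma_X(n) + a + b > \sigma_X(n)$ for large $n$,
  which is absurd.
  If $\Delta_v = +\infty$, fix $k \geq 1$ with $-k \leq \Delta_u$, and take
  $a = -k$ and $b = (\lambda+1)k$.
  Then $\sigma_X(n+k) \geq \sigma_X(n) + (\lambda+1)k$ for large $n$.
  Iterating this inequality contradicts the bound
  $\sigma_X(n) \leq \lambda n$.
  \qed
\end{proof}

Thus, for large inputs, whatever surrounds a recursive call of a tame
nonterminal merely adds a constant before the call and another one after
it.
We track the former with a counter, and add up the latter as weights.

A \emph{weighted counter automaton} consists of a finite set of states, a
threshold $N \in \N$, and finitely many transitions $(p,a,b,q)$, where
$p,q$ are states and $a,b \in \Z$.
Such a transition allows a \emph{move} of weight $b$ from the configuration
$(p,n)$ to $(q,n+a)$, provided that $n \geq N$ and $n+a \geq 0$.
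We write $(p,n) \vdash_s (q,n')$ if a possibly empty sequence of moves of
total weight $s \in \Z$ leads from $(p,n)$ to $(q,n')$.
The next lemma follows from Parikh's theorem by keeping the counter on a
stack (see Appendix~\ref{app:tame}).

\begin{lemma}
  \label{lem:counter}
  For all states $p,q$, the set
  $\{(n,n',s) \in \N^2 \times \Z \mid (p,n) \vdash_s (q,n')\}$
  is definable.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:tame}]
  Let $X$ be tame.
  We use induction on the number of nonterminals derivable from $X$.
  All of them are tame by Lemma~\ref{lem:tame}.
  Let $C$ be the set of those from which $X$ is in turn derivable.
  The remaining ones have definable summaries by the induction hypothesis.

  Call a rule $P \to \alpha$ with $P \in C$ an \emph{exit} if no member of
  $C$ occurs in $\alpha$.
  In that case $\sigma_\alpha$ is definable.
  Indeed, for $n,m \in \N$, we have $m \leq \sigma_a(n)$ iff $m \leq n+a$,
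  and $m \leq \sigma_{YZ}(n)$ iff some $k \in \N$ satisfies
  $k \leq \sigma_Y(n)$ and $m \leq \sigma_Z(k)$.

  We build a weighted counter automaton with state set $C$.
  Each rule $P \to YZ$ with $P \in C$ that is not an exit contributes one
  transition.
  \begin{itemize}
  \item
    If $Y \in C$, then $P \der uPvZ$ for some $u,v$, so $\Delta_Z$ is
    finite by Lemma~\ref{lem:tame}.
    The transition is $(P,0,\Delta_Z,Y)$.
  \item
    Otherwise $Z \in C$, and $\Delta_Y$ is finite for the symmetric reason.
    The transition is $(P,\Delta_Y,0,Z)$.
  \end{itemize}
  By \eqref{eq:shift}, we can choose the threshold $N$ so that, for every
  transition $(P,a,b,Q)$ and every $n \geq N$,
  \begin{equation}
    \label{eq:threshold}
    n + a \geq 0
    \qquad\text{and}\qquad
    \sigma_P(n) \geq \sigma_Q(n+a) + b.
  \end{equation}
  For $P \in C$ and $n \in \N$, put
  \begin{align*}
    h_P(n) &=
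    \begin{cases}
      \sigma_P(n) & \text{if } n < N,\\
      \sup\{\sigma_\alpha(n) \mid P \to \alpha \text{ is an exit}\}
        & \text{if } n \geq N,
    \end{cases}\\
    g_P(n) &= \sup\{s + h_Q(n') \mid (P,n) \vdash_s (Q,n')\}.
  \end{align*}
  The function $h_P$ is definable, since its first case involves only
  finitely many values.
  We claim that $g_P(n) = \sigma_P(n)$.

  The inequality $g_P(n) \leq \sigma_P(n)$ follows by applying
  \eqref{eq:threshold} to each move, and $h_Q \leq \sigma_Q$ to the last
  configuration.
  For the converse, it suffices to prove $\sigma_z(n) \leq g_P(n)$ for all
  $P \in C$, $z \in L(P)$ and $n \in \N$.
  We do so by induction on the length of $z$.
  Fix a derivation of $z$ from $P$.
  If $n < N$, or if the first rule is an exit, then
  $\sigma_z(n) \leq h_P(n) \leq g_P(n)$.
  Otherwise $n \geq N$, the first rule $P \to YZ$ contributes a transition,
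  and $z = z_1 z_2$ with nonempty words $z_1 \in L(Y)$ and $z_2 \in L(Z)$.
  In the two cases above, Lemma~\ref{lem:basic}(3) and the induction
  hypothesis give, respectively,
  \begin{align*}
    \sigma_z(n) &\;\leq\; \sigma_{z_1}(n) + \Delta_Z
      \;\leq\; g_Y(n) + \Delta_Z \;\leq\; g_P(n),\\
    \sigma_z(n) &\;\leq\; \sigma_{z_2}(n + \Delta_Y)
      \;\leq\; g_Z(n + \Delta_Y) \;\leq\; g_P(n).
  \end{align*}
  In both lines, the last inequality is obtained by taking that transition
  as the first move.
  This proves the claim.

  Consequently, for $n,m \in \N$, we have $m \leq \sigma_X(n)$ if and only
  if
  \[
    \bigvee_{Q \in C} \exists n',k \in \N \;\; \exists s \in \Z :\quad
    (X,n) \vdash_s (Q,n') \;\wedge\; k \leq h_Q(n') \;\wedge\; m \leq s + k.
  \]
  This condition is definable by Lemma~\ref{lem:counter}.
  \qed
\end{proof}

Together with Lemmas~\ref{lem:invariant} and~\ref{lem:unbounded}, the
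theorem shows that the family \eqref{eq:invariant} is a certificate
whenever $\sigma_S(c) < d$.
We have obtained the following characterization.

\begin{corollary}
  \label{cor:certificate}
  We have $\sigma_S(c) < d$ if and only if $(S,c,d)$ has a certificate.
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:main}]
  Run two searches in parallel.
  The first enumerates the words $z \in L(S)$ and answers ``yes'' when
  $c \step{z} d'$ for some $d' \geq d$.
  The second enumerates the $V$-indexed families of Presburger formulas
  with two free variables, and answers ``no'' when one of them defines a
  certificate for $(S,c,d)$.
  This can be tested, as the conditions of Definition~\ref{def:certificate}
  are then Presburger sentences.
  By Corollary~\ref{cor:certificate}, exactly one search succeeds, and its
  answer is correct.
  \qed
\end{proof}

\section{Conclusion}

In dimension one, non-coverability in a pushdown VAS is always witnessed by
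a Presburger inductive invariant, even though the summaries themselves may
grow as fast as Ackermann functions.
The reason is that a negative instance can call a fast-growing nonterminal
on only finitely many inputs.
Decidability follows by enumeration.

Our argument gives no complexity bound.
In particular, it does not recover the \textsc{ExpSpace} upper bound
mentioned in the conclusion of~\cite{LST15}.
The problem is \textsc{PSpace}-hard~\cite{EHLLLS21}, and it would be
interesting to know how large the smallest certificates can be.

\begin{thebibliography}{99}

\bibitem{BC25}
Bizi\`ere, C., Czerwi\'nski, W.:
Reachability in one-dimensional pushdown vector addition systems is
decidable.
In: STOC 2025. arXiv:2411.02386

\bibitem{BLS26}
Bizi\`ere, C., Leroux, J., Sutre, G.:
Solving the reachability problem for branching vector addition systems via
semilinear inductive invariants.
arXiv:2607.09558 (2026)

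\bibitem{EHLLLS21}
Englert, M., Hofman, P., Lasota, S., Lazi\'c, R., Leroux, J.,
Straszy\'nski, J.:
A lower bound for the coverability problem in acyclic pushdown VAS.
Inf. Process. Lett. 167, 106079 (2021)

\bibitem{GKM25}
Guttenberg, R., Keskin, E., Meyer, R.:
PVASS reachability is decidable.
arXiv:2504.05015 (2025)

\bibitem{HIKS02}
Harju, T., Ibarra, O.H., Karhum\"aki, J., Salomaa, A.:
Some decision problems concerning semilinearity and commutation.
J. Comput. Syst. Sci. 65(2), 278--294 (2002)

\bibitem{HU79}
Hopcroft, J.E., Ullman, J.D.:
Introduction to Automata Theory, Languages, and Computation.
Addison-Wesley (1979)

\bibitem{Ler10}
Leroux, J.:
The general vector addition system reachability problem by Presburger
inductive invariants.
Log. Methods Comput. Sci. 6(3:22) (2010)

\bibitem{LS04}
Leroux, J., Sutre, G.:
On flatness for 2-dimensional vector addition systems with states.
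In: CONCUR 2004. LNCS, vol. 3170, pp. 402--416. Springer (2004)

\bibitem{LST15}
Leroux, J., Sutre, G., Totzke, P.:
On the coverability problem for pushdown vector addition systems in one
dimension.
In: ICALP 2015. arXiv:1503.04018

\bibitem{Par66}
Parikh, R.J.:
On context-free languages.
J. ACM 13(4), 570--581 (1966)

\bibitem{Pre29}
Presburger, M.:
\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer
Zahlen, in welchem die Addition als einzige Operation hervortritt.
In: Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves,
pp. 92--101 (1929)

\bibitem{Rac78}
Rackoff, C.:
The covering and boundedness problems for vector addition systems.
Theor. Comput. Sci. 6(2), 223--231 (1978)

\bibitem{XF26}
Xue, C., Fu, Y.:
On the reachability problem for one-dimensional thin grammar vector addition
systems.
arXiv:2602.05315 (2026)

\end{thebibliography}

\appendix

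\section{Proofs for Section~\ref{sec:model}}
\label{app:model}

\begin{proof}[of Lemma~\ref{lem:basic}]
  Item 1 holds by definition and because runs can be shifted up.

  For item 2, the equality $L(uv) = L(u)L(v)$ gives
  $\Delta_{uv} = \Delta_u + \Delta_v$.
  For $m \in \N$, we have $m \leq \sigma_v(\sigma_u(n))$ iff there are runs
  $i \step{u} j$ and $j' \step{v} m'$ with $i \leq n$, $j' \leq j$ and
  $m \leq m'$.
  Shifting the second run up, we may require $j' = j$, and the condition
  becomes $m \leq \sigma_{uv}(n)$.
  Finally, $u \der v$ implies $L(v) \subseteq L(u)$.

  The upper bound in item 3 is immediate.
  For the lower bounds, let $\|z\|$ be the sum of the absolute values of
  the letters of $z \in A^*$.
  Then $n \step{z} n + \sum z$ whenever $n \geq \|z\|$.
  For item 3, choose $z \in L(w)$ with $\sum z \geq a$.
  For item 4, choose a word $z_X \in L(X)$ for each $X$, and let
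  $K = \max_X \|z_X\|$.
  \qed
\end{proof}

\section{Proofs for Section~\ref{sec:tame}}
\label{app:tame}

\begin{proof}[of Lemma~\ref{lem:counter}]
  Take the transitions as letters, together with two fresh letters $x$ and
  $y$.
  Consider the words $x^n t_1 \cdots t_k y^{n'}$ such that the transitions
  $t_1,\dots,t_k$ give a sequence of moves from $(p,n)$ to $(q,n')$.
  A pushdown automaton recognizes these words by storing the counter in
  unary above a bottom marker.
  It pushes one symbol for each $x$ and pops one for each $y$.
  On a transition with counter update $a$, it checks and updates the state,
  tests the threshold by popping and restoring $N$ symbols, and then pushes
  $a$ symbols, or pops $-a$ symbols if $a < 0$.
  It accepts in state $q$ when only the marker is left.
  By Parikh's theorem, the letter counts of these words form a definable
  set.
  The numbers $n$, $n'$ and the total weight are linear functions of the
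  letter counts, so the set in the lemma is definable as well.
  \qed
\end{proof}

\end{document}
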